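# Three-descents and alternating inversions: a classification of equidistributions and the exact joint distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebikin proved that 3-descents and 3-inversions are jointly equidistributed with alternating descents and alternating inversions, and he asked for the generating function of this distribution. We extend his theorem from consecutive triples to any system of cycles that generates the flow lattice of its graph. We give a necessary and sufficient condition for equidistribution and, for 2-connected graphs, a bijection that also preserves inversion codes. We extend his Mahonian statistics to all triangulated polygons. Finally, we determine his joint distribution, by an operator form of Stanley's $q$-Eulerian formula and by an explicit determinant for each descent set.

## 1. Previous results

A permutation $\sigma$ has a *3-descent* at $i$ if $\sigma_i\sigma_{i+1}\sigma_{i+2}$ is an odd pattern, that is, 132, 213 or 321. Let $D_3(\sigma)$ be the set of these $i$. Let $c_i^3(\sigma)$ count the $j>i+1$ for which $\sigma_i\sigma_{i+1}\sigma_j$ is odd, and put $i_3=\sum_i c^3_i$.

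For $\omega\in\mathfrak S_n$, a pair $i<j$ is an *alternating inversion* if $i$ is odd and $\omega_i>\omega_j$, or if $i$ is even and $\omega_i<\omega_j$. Let $\hat c_i(\omega)$ count these pairs with first entry $i$, and put $\hat\imath=\sum_i\hat c_i$. Let $\hat D(\omega)$ be the set of $i$ for which $(i,i+1)$ is such a pair.

Chebikin's main theorem [C, Theorems 2.3 and 3.7, Proposition 3.8] gives a bijection from $\tilde{\mathfrak S}_{n+1}=\{\sigma\in\mathfrak S_{n+1}:\sigma_1=1\}$ to $\mathfrak S_n$ that takes $D_3$ to $\hat D$ and $c_i^3$ to $\hat c_i$. Hence
$$
\sum_{\sigma\in\tilde{\mathfrak S}_{n+1}}t^{|D_3(\sigma)|}q^{i_3(\sigma)}
=\sum_{\omega\in\mathfrak S_n}t^{|\hat D(\omega)|}q^{\hat\imath(\omega)}
=:\hat A_n(t,q),\tag{1}
$$
with the convention $\hat A_0=1$. Both inversion statistics are Mahonian: $\hat A_n(1,q)=[n]_q!$. Chebikin asked for an analogue, for $\hat A_n(t,q)$, of Stanley's formula [S]
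$$
\sum_{n\ge0}\frac{u^n}{[n]_q!}\sum_{\omega\in\mathfrak S_n}t^{\operatorname{des}\omega}q^{\operatorname{inv}\omega}
=\frac{1-t}{\operatorname{Exp}_q(u(t-1))-t},\tag{2}
$$
where $\operatorname{Exp}_q(x)=\sum_n q^{\binom n2}x^n/[n]_q!$. He remarked that even the form of an answer was unclear.

Later work went in two directions.

**Cyclic orders.** Ramassamy [Ra] studied the enumeration by 3-descent set in terms of cyclic orders. Ayyer, Josuat-Vergès and Ramassamy [AJR], and Parisi, Sherman-Bennett, Tessler and Williams [PSTW], expressed numbers of circular extensions as volumes of polytopes. For subdivided polygons, equidistributions of descent sets can be deduced from the volume formula of [PSTW], and I do not claim that case as new. These volume formulas do not track inversions.

**Generating functions.** Chebikin found the generating function at $q=1$ and a Dyck path formula at $t=0$. Josuat-Vergès [J] gave closed double sums for the $q$-Euler numbers that arise at $t=0$. There are $q$-analogues of the $q=1$ formula for other statistics: Remmel [Re] treats the alternating major index, and Pan and Zeng [PZ] treat ordinary inversions. To my knowledge, the problem for the polynomials (1) has remained open.

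## 2. New results

### 2.1 The classification

Let $\operatorname{Cyc}(V)$ be the set of cyclic orders on a finite set $V$. These are the bijections $\sigma:V\to[|V|]$, taken up to cyclic shift of the values. Each class has exactly one representative in which a prescribed vertex is smallest.

Put $[a,b,c]_\sigma=1$ if $\sigma_a\sigma_b\sigma_c$ is odd, and $0$ otherwise. For a directed cycle $C=(v_1,\dots,v_k)$ of $k\ge3$ distinct vertices, put
$$
d_C(\sigma)=\#\{i\in\mathbb Z/k:\sigma_{v_i}>\sigma_{v_{i+1}}\}-1.
$$
Both quantities are well defined on $\operatorname{Cyc}(V)$, and $d_{(a,b,c)}=[a,b,c]$.

A *system* is a list $\mathcal C=(C_1,\dots,C_m)$ of directed cycles. Their union is a simple graph $G$ with vertex set $V$. Regard a cycle as the sum of its arcs, with $(b,a)=-(a,b)$, and use the inner product in which the edges are orthonormal. Thus $\langle C_i,C_j\rangle$ is the signed number of common edges.

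Call $\mathcal C$ *complete* if its cycles generate the lattice $Z(G)$ of integer flows of $G$. This holds whenever attaching a disc along each $C_i$ gives a simply connected complex. Examples are the faces of a 2-connected plane graph, the triangles of a 2-connected chordal graph, and the cone over a graph. The cone records the ordinary descents of a permutation along the edges of that graph.

Suppose $G$ is 2-connected and has a *root edge* $r$. For an edge $e$, let $G-e$ denote $G$ with **both endpoints** of $e$ deleted. Let $X_e$ be the union of the components of $G-e$ that contain no endpoint of $r$. The *inversion code* assigns to each arc $(a,b)$ the number
$$
c_{(a,b)}(\sigma)=\sum_{x\in X_{ab}}[a,b,x]_\sigma .
$$

**Theorem 1.** *Let $\mathcal C,\mathcal C'$ be complete systems of $m$ cycles, with graphs $G,G'$ and vertex sets $V,V'$. The following are equivalent.*

(a) *$\langle C_i,C_j\rangle=\langle C'_i,C'_j\rangle$ for all $i,j$.*

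(b) *The vectors $(d_{C_i})_i$ and $(d_{C_i'})_i$ have the same distribution on uniformly random cyclic orders.*

(c) *There is a bijection $\phi$ from the arcs of $G$ to the arcs of $G'$, commuting with reversal, such that $\phi(C_i)=C'_i$ for all $i$.*

*Suppose also that $G$ is 2-connected. Take any $\phi$ as in (c), and root $G$ and $G'$ at any edge $r$ and its image $\phi(r)$. Then there is a bijection $\Psi:\operatorname{Cyc}(V)\to\operatorname{Cyc}(V')$ such that*
$$
d_{C_i'}(\Psi\sigma)=d_{C_i}(\sigma),\qquad c_{\phi(e)}(\Psi\sigma)=c_e(\sigma)
$$
*for all $i$ and all arcs $e$.*

Chebikin's theorem is the case of the following two systems, in which $1\le i<n$.

- The *zigzag* has vertex set $[n+1]$, root $\{1,2\}$, and triangles $(i,i+1,i+2)$. Its statistics are $D_3$ and $c_{(i,i+1)}=c_i^3$.
- The *alternating fan* has vertex set $\{0,\dots,n\}$, root $\{0,1\}$, and triangles $(0,i,i+1)$ for odd $i$ and $(i,0,i+1)$ for even $i$. Take vertex $0$ to be smallest. The statistics are then $\hat D$ and $\hat c_i$, which is $c_{(0,i)}$ for odd $i$ and $c_{(i,0)}$ for even $i$.

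Here $\phi$ matches the arcs of corresponding triangles in the order written. It is known that these two graphs have the same cycle matroid [LXY].

Theorem 1 gives an extension to windows of every length.

**Corollary.** *Let $k\ge3$, $n=m(k-2)+1$ and $j_i=(i-1)(k-2)$. For $\sigma\in\tilde{\mathfrak S}_{n+1}$, record the number of cyclic descents, minus one, of each window $\sigma_{j_i+1}\cdots\sigma_{j_i+k}$, $1\le i\le m$. This vector is equidistributed with*
$$
(\operatorname{des}B_1,\ \operatorname{asc}B_2,\ \operatorname{des}B_3,\dots),\qquad B_i=\omega_{j_i+1}\cdots\omega_{j_i+k-1},\quad\omega\in\mathfrak S_n .
$$

*Proof.* Compare the windows with the cycles $(0,j_i+1,\dots,j_i+k-1)$, reversed for even $i$. Both systems are chains of $k$-gons glued along single edges, so both are complete. Both Gram matrices have $k$ on the diagonal, $1$ next to it, and $0$ elsewhere. ∎

### 2.2 Mahonian statistics for all triangulations

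Let $T$ be a triangulation of a polygon with $n+1$ vertices, rooted at a side. Each triangle has a *base*, its side nearest the root, and an opposite vertex $w$. A *marking* chooses for each triangle $\Delta$:

- one endpoint $v$ of the base, called the *pivot*, the other endpoint being $u$;
- an orientation, either $(u,v,w)$ or $(w,v,u)$.

For the first orientation put
$$
I_\Delta(\sigma)=\sum_{y\in\{u\}\cup X_{uw}}\ \sum_{x\in\{w\}\cup X_{vw}}[y,v,x]_\sigma .
$$
For the second, use $[x,v,y]_\sigma$ instead. Let $\operatorname{inv}_T=\sum_\Delta I_\Delta$.

The *shape* of a marked triangulation is its dual binary tree, with first child across $vw$ and second child across $uw$, and with each tree edge labelled by $\langle\Delta,\Delta'\rangle=\pm1$.

**Theorem 2.** *For every marked triangulation,*
$$
\sum_{\sigma\in\operatorname{Cyc}(V)}q^{\operatorname{inv}_T(\sigma)}=[n]_q!.
$$
*If two marked triangulations have the same shape, there is a bijection between their cyclic orders that preserves $d_\Delta$ and $I_\Delta$ for every triangle.*

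The zigzag with pivots $i+1$ has $\operatorname{inv}_T=i_3$. The alternating fan with all pivots $0$ has $\operatorname{inv}_T=\hat\imath$. So (1) is a case in which the tree is a path.

### 2.3 The joint distribution

Write $q=p^2$. Define a $\mathbb Q(p,t)$-linear operator on $\mathbb Q(p,t)[[z]]$ by
$$
(\mathsf S_pf)(z)=\frac1{1+pz^2}\,f\!\left(\frac z{1+pz^2}\right)-\frac z{p+z^2}\,f\!\left(\frac z{p+z^2}\right).
$$
Define $\mathsf S_{1/p}$ by the same formula with $1/p$ in place of $p$, leaving the coefficients of $f$ unchanged. Both operators are unitriangular, hence invertible. Put $\mathsf H=\mathsf S_{1/p}^{-1}\mathsf S_p$ and
$$
\mathcal A(z)=\sum_{n\ge0}a_n\,p^{-\binom{n+1}2}z^n,\qquad a_n=\left(\frac{1-q}{1-t}\right)^n\hat A_n(t,q).
$$

**Theorem 3.**

(i) *We have*
$$
\mathcal A=(1-t)(\mathsf H-t)^{-1}\,1.\tag{3}
$$
*Equivalently, $\mathcal A$ is the unique solution of*
$$
\mathsf S_p\mathcal A-t\,\mathsf S_{1/p}\mathcal A=(1-t)\left(\frac p{p+z^2}-\frac{pz}{1+pz^2}\right).
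$$

(ii) *For $n\ge0$ and $m=\lceil n/2\rceil$, omitting terms with negative subscripts,*
$$
\sum_{j\ge0}(-1)^jq^{j(n-j)}\left[\binom{n-j}j(q^j-t)\,a_{n-2j}-\binom{n-1-j}j(1-tq^{n-j})\,a_{n-1-2j}\right]=(-1)^m(1-t)q^{m^2}.
$$

(iii) *Let $S\subseteq[n-1]$. Write $\{n-s:s\in S\}=\{b_1<\dots<b_k\}$, $b_0=0$ and $b_{k+1}=n$. Then*
$$
\sum_{\omega\in\mathfrak S_n:\ \hat D(\omega)=S}q^{\hat\imath(\omega)}=\det\big(W_{b_i,b_{j+1}}\big)_{0\le i,j\le k}.
$$
*Here $W_{a,b}=0$ for $a>b$, and otherwise*
$$
W_{a,b}=\frac1{(1-q)^{b-a}}\sum_{j=0}^{\lfloor (b-a)/2\rfloor}\left[\binom bj-\binom b{j-1}\right]q^{j(b+1-j)}
\sum_{\ell=0}^{b-a-2j}(-1)^{\lceil \ell/2\rceil}\binom{a+\lfloor \ell/2\rfloor}{a}q^{\lceil \ell/2\rceil(a+\lceil \ell/2\rceil)}.\tag{4}
$$

The case $a=0$ of (4) is the one covered by [J]. Formula (3) has the shape of (2), with the operator $\mathsf H$ in place of multiplication by $\operatorname{Exp}_q$. No scalar series can play this role, whatever replaces the $q$-factorials.

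**Proposition 4.** *Let $q\in\mathbb C\setminus\{0,1\}$. There are no nonzero numbers $\beta_n$ and series $h\in\mathbb C[[x]]$ such that*
$$
\sum_{n\ge0}\hat A_n(t,q)\frac{u^n}{\beta_n}=\frac{1-t}{h(u(t-1))-t}.
$$

## 3. The equivalences in Theorem 1

We use the fractional-part coordinates that also underlie [AJR]. Let $\theta_v$, $v\in V$, be independent and uniform in $[0,1)=\mathbb R/\mathbb Z$. They induce a uniform cyclic order. Put
$$
U_{(a,b)}=\{\theta_b-\theta_a\}-\tfrac12,
$$
where braces denote the fractional part. Almost surely $U_{(b,a)}=-U_{(a,b)}$. Since $\{\theta_b-\theta_a\}=\theta_b-\theta_a+\mathbf 1_{\theta_a>\theta_b}$, we have
$$
d_C=\frac{|C|}2-1+\sum_{e\in C}U_e.\tag{5}
$$

**(b) ⇒ (a).** Each $U_e$ has variance $1/12$. Of two distinct edges, one has an endpoint outside the other, so their variables are independent. Thus (5) gives $\operatorname{Cov}(d_{C_i},d_{C_j})=\langle C_i,C_j\rangle/12$.

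**(a) ⇒ (c).** This is a form of the Torelli theorem for graphs [CV, SW]. We include a short proof.

By (a) and completeness, $C_i\mapsto C_i'$ extends to a bijective linear isometry $\psi:Z(G)\to Z(G')$. For $z\in Z(G)$,
$$
\|z\|_1=\min\Big\{\sum_j\|z_j\|_2^2:\ z=\sum_jz_j,\ z_j\in Z(G)\Big\}.
$$
Indeed, $\|z_j\|_2^2\ge\|z_j\|_1$ for integer vectors, and equality is attained by decomposing $z$ into directed cycles that follow the direction of $z$. So $\psi$ also preserves the $\ell^1$ norm.

Fix orientations of all edges, and consider the linear forms $\lambda_e(z)=z_e$ and $\lambda'_f(z)=(\psi z)_f$. By homogeneity and continuity,
$$
\sum_e|\lambda_e|=\sum_f|\lambda'_f|\quad\text{on }Z(G)\otimes\mathbb R.
$$
Every edge lies on a cycle, so each form maps $Z(G)$ onto $\mathbb Z$. Proportional forms among them are therefore equal up to sign.

Absolute values of pairwise nonproportional nonzero linear forms are linearly independent, because at a generic point of $\ker\lambda$ only $|\lambda|$ fails to be differentiable. Hence the two multisets of forms agree up to signs. Matching them gives a signed bijection $\phi$ of edges that extends $\psi$.

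**(c) ⇒ (b).** The map $\theta\mapsto(\theta_b-\theta_a)_{(a,b)}$ is a homomorphism of compact groups. Its image is the group of $\mathbb R/\mathbb Z$-valued antisymmetric functions on arcs that vanish on $Z(G)$. The vector of differences is therefore Haar distributed on this group. By completeness, $\phi$ maps $Z(G)$ onto $Z(G')$, so it identifies the two groups. Now apply (5). ∎

*Remark.* Completeness cannot be dropped. Consider the four triangles $(v_i,v_{i+1},w_i)$, $i\in\mathbb Z/4$, on eight vertices. They have the same Gram matrix as four disjoint triangles, whose descents are independent. However, integrating out the $w_i$ and using the Fourier series of $\{x\}-\frac12$ gives
$$
\mathbb E\prod_i\big(d_{C_i}-\tfrac12\big)=\mathbb E\prod_iU_{(v_i,v_{i+1})}=\sum_{k\ne0}(2\pi k)^{-4}\ne0.
$$

## 4. The bijection in Theorem 1

Let $G$ be 2-connected with root $r$. Choose distinct vertices $s_1,s_2$, and let $A$ be a nonempty union of components of $G-\{s_1,s_2\}$ that contains no endpoint of $r$. Put $\bar A=A\cup\{s_1,s_2\}$, and let $\tau$ be the transposition of $s_1$ and $s_2$. By 2-connectivity, every component of $G-\{s_1,s_2\}$ is adjacent to both $s_1$ and $s_2$.

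The *twist* $G^*$ is obtained by replacing every arc $e=(a,b)$ inside $\bar A$ by $e^*=(\tau b,\tau a)$. For all other arcs, $e^*=e$.

We lift the twist to an involution $\sigma\mapsto\sigma^*$ of $\operatorname{Cyc}(V)$. Place the vertices on a circle according to $\sigma$. The points $s_1,s_2$ cut the circle into two intervals. In each interval, reverse the order of the vertices of $A$ within the places they occupy. This has two properties.

**(P1)** Vertices outside $A$ do not move, and the set of places occupied by $A$ is unchanged.

**(P2)** On $\bar A$, the order $\sigma^*$ is obtained from $\sigma$ by reversing it and applying $\tau$. In particular, $[\tau c,\tau b,\tau a]_{\sigma^*}=[a,b,c]_\sigma$ for distinct $a,b,c\in\bar A$.

For (P2), observe that both operations send the cyclic word $s_1A_1s_2A_2$ to $s_1A_1^{\rm rev}s_2A_2^{\rm rev}$.

**Lemma 5.** *The twist sends each directed cycle $C$ to a directed cycle $C^*$, and $G^*$ is 2-connected. For all cycles $C$ and arcs $e$,*
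$$
d_{C^*}(\sigma^*)=d_C(\sigma),\qquad X_{e^*}=X_e,\qquad c_{e^*}(\sigma^*)=c_e(\sigma).
$$
*If $e$ has no endpoint in $A$, then $X_e$ either contains $A$ or is disjoint from it.*

*Proof.* For a cycle that avoids $A$, use (P1). For a cycle inside $\bar A$, use (P2).

Any other cycle $C$ consists of two paths between $s_1$ and $s_2$, one with nonempty interior in $A$ and one with nonempty interior outside $\bar A$. The twist reverses the order of the interior vertices of the first path, so $C^*$ is a directed cycle. Close each path by an arc between $s_1$ and $s_2$, which need not belong to $G$. This gives cycles $K,L$ of the two previous kinds. Exactly one of the two added arcs is a descent, so $d_C=d_K+d_L$. The same holds after twisting, which proves the first identity.

The graph $G^*$ has no isolated vertex, and any two of its edges lie on a common cycle. Hence it is 2-connected.

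Now suppose that $e$ has no endpoint in $A$. Contracting the components of $G[A]$ gives the same simple graph from $G$ as from $G^*$. Thus $G-e$ and $G^*-e$ have the same components as vertex sets, and $X_{e^*}=X_e$. If $e=s_1s_2$, then $A\subseteq X_e$. Otherwise some $s_i$ survives in $G-e$, so $A$ lies in a single component. In both cases $X_e$ contains $A$ or avoids it, and (P1) shows that $c_e$ is preserved.

Finally, suppose that $e=(a,b)$ has an endpoint in $A$. Then $e$ lies inside $\bar A$ and contains at most one $s_i$. The graph $(G-A)-e$ contains an endpoint of $r$. It is also connected: each component of $G-\bar A$ is adjacent to both $s_i$, and if there is no such component then $r=s_1s_2$.

Consequently $X_e$ consists of the vertices of $A\setminus e$ that cannot reach $\{s_1,s_2\}\setminus e$ in $G[\bar A]-e$. The same description holds in $G^*$. Since $\tau$ is an isomorphism $G[\bar A]\to G^*[\bar A]$ fixing $A$ pointwise, $X_{e^*}=X_e\subseteq A$. For $x\in X_e$, (P2) gives
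$$
[\tau b,\tau a,x]_{\sigma^*}=[x,a,b]_\sigma=[a,b,x]_\sigma.
$$
Summing over $x$ finishes the proof. ∎

We now use **Whitney's 2-isomorphism theorem** [W; O, §5.3]. It says that if a bijection between the edge sets of two 2-connected graphs identifies their sets of cycles, then after a sequence of twists of the first graph it is induced by a graph isomorphism. In this statement, twists ignore orientations and roots.

Let $\phi$ be as in Theorem 1. It maps $Z(G)$ onto $Z(G')$. Cycles are the minimal nonempty supports of flows, so $\phi$ identifies the cycles of the two graphs. In particular, $G'$ is 2-connected and Whitney's theorem applies.

Twisting $A$ and twisting $V\setminus\bar A$ give isomorphic edge-labelled graphs, and one of these two sets avoids $r$. So all the twists can be taken to be of the kind in Lemma 5. Composing the corresponding involutions reduces the problem to the case
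$$
\phi(e)=\varepsilon_e\,\iota(e),
$$
where $\iota$ is a graph isomorphism and $\varepsilon_e=\pm1$.

Both $\phi$ and $\iota$ send a directed cycle to a flow, so $\varepsilon$ is constant on each cycle. By 2-connectivity it is constant on $G$. If $\varepsilon=1$, relabel the cyclic order by $\iota$. If $\varepsilon=-1$, relabel it and reverse it. In both cases all $d_C$ and $c_e$ are carried over as required. This completes the proof of Theorem 1. ∎

*Remark (rigidity).* In a 3-connected graph every twist is a relabelling. So a complete system with a 3-connected graph is equidistributed with no other complete system, apart from relabelling and reversing all cycles. This applies to the system of all triples lying in windows of length $k$ in $[N]$, for $N\ge k\ge4$.

## 5. Proof of Theorem 2

**The Mahonian property.** We use induction on $n$. The case $n=1$ is a single edge. Let $\Delta$ be the triangle at the root, with vertices $u,v,w$ as in §2.2. Put
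$$
V_1=\{v,w\}\cup X_{vw},\qquad V_2=\{u,w\}\cup X_{uw}.
$$
These sets meet only in $w$. Their sizes are $a+1$ and $b+1$, where $a+b=n$. Fix cyclic orders on $V_1$ and $V_2$. They determine every term of $\operatorname{inv}_T$ except $I_\Delta$.

Given a common extension to $V$, read around the circle starting just after $v$. Write $\mathtt x$ for a vertex of $V_1\setminus\{v\}$ and $\mathtt y$ for a vertex of $V_2\setminus\{w\}$.

Every word with $a$ letters $\mathtt x$ and $b$ letters $\mathtt y$ arises from exactly one extension. Indeed, the order on $V_1$ fills the $\mathtt x$ places and so locates $w$. The order on $V_2$, read from $w$, then fills the $\mathtt y$ places.

Depending on the orientation, $I_\Delta$ counts the pairs in which a $\mathtt y$ precedes an $\mathtt x$, or those in which an $\mathtt x$ precedes a $\mathtt y$. In either case its generating polynomial is $\binom na_q$. By induction the total is $\binom na_q[a]_q!\,[b]_q!=[n]_q!$.

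**Dependence only on the shape.** Let $s_1s_2$ be the base of a triangle, and twist $A=X_{s_1s_2}$. Carry the pivots of the triangles inside $\bar A$ along by $\tau$. This reattaches the subpolygon on $\bar A$ with its two ends exchanged, and it preserves the shape. By Lemma 5, every $d_\Delta$ and every set $X_e$ is preserved.

Every $I_\Delta$ is preserved as well. If $\Delta$ lies inside $\bar A$, the triples tested by $I_\Delta$ lie in $\bar A$. They correspond under $(a,b,c)\mapsto(\tau c,\tau b,\tau a)$ to the triples tested by $I_{\Delta^*}$, so (P2) applies. Otherwise $\Delta$ has no vertex in $A$. Each of the two sets in the definition of $I_\Delta$ then contains $A$ or avoids it, so (P1) applies.

Number the boundary $0,\dots,n$ with root $\{0,n\}$, and renumber after each twist. Working outward from the root, use twists to make every pivot the smaller endpoint of its base. The resulting triangulation and its pivots are determined by the binary tree. The edge labels determine the orientations, up to reversing all of them. Such a global reversal is compensated by reversing $\sigma$. Thus two marked triangulations of the same shape reduce to the same normal form by bijections that preserve all the statistics. ∎

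## 6. Proof of Theorem 3

### 6.1 Codes

For $\omega\in\mathfrak S_n$, put $\alpha_j=\hat c_{n+1-j}(\omega)$, where $\hat c_n=0$. By [C, Proposition 3.4 and Lemma 3.9], this is a bijection onto the integer sequences $(\alpha_1,\dots,\alpha_n)$ with $0\le\alpha_j<j$. Moreover,
$$
\hat\imath(\omega)=\sum_j\alpha_j,\qquad n-j\in\hat D(\omega)\iff\alpha_j+\alpha_{j+1}\ge j.
$$
Call such an index $j$ a *carry*.

For $0\le a\le b$, let $\mathcal W_{a,b}$ be the set of sequences $(\alpha_{a+1},\dots,\alpha_b)$ with $0\le\alpha_j<j$ and no carry at any $j$ with $a<j<b$. In this section we **define**
$$
W_{a,b}=\sum_{\alpha\in\mathcal W_{a,b}}q^{\alpha_{a+1}+\dots+\alpha_b},
$$
so that $W_{a,a}=1$. We prove (4) in §6.4.

For $0=b_0\le b_1\le\dots\le b_m\le b_{m+1}=n$, the product $\prod_{i=0}^m W_{b_i,b_{i+1}}$ enumerates the codes whose carries all lie in $\{b_1,\dots,b_m\}$. As in [S], inclusion–exclusion now gives the determinant in (iii). Indeed, the matrix has ones on its subdiagonal and zeros below it. Its determinant is therefore the alternating sum of these products over the subsets of $\{b_1,\dots,b_k\}$.

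The multisets on $\{0,\dots,n\}$ that contain a given $d$-element set have size generating function $t^d/(1-t)^{n+1}$. Hence
$$
\frac{\hat A_n(t,q)}{(1-t)^{n+1}}=\sum_{m\ge0}t^m\sum_{0=b_0\le\dots\le b_{m+1}=n}\ \prod_{i=0}^mW_{b_i,b_{i+1}}.\tag{6}
$$

At $q=1$ we have $W_{a,b}=\binom baE_{b-a}$, where $E_k$ is the Euler number, because $\mathcal W_{a,b}$ encodes the up-down words of $b-a$ distinct letters from $[b]$. So (6) reduces to Chebikin's formula in $\tan+\sec$. The main task is to find $W$ for general $q$.

### 6.2 Factoring the matrix $W$

For a series $f$, define its *normalized coefficients* $f_n$ by $f=\sum_n f_n\,p^{-\binom{n+1}2}z^n$.

**Lemma 6.** *For every series $f$,*
$$
(\mathsf H^{-1}f)_b=\sum_{a\le b}(1-q)^{b-a}W_{a,b}\,f_a.
$$

*Proof.* We use the kernel method. Fix $a$. Write $\bar\alpha_j=j-1-\alpha_j$, and give a sequence the weight $\operatorname{wt}(\alpha)=\prod_jp^{\alpha_j-\bar\alpha_j}$. Put
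$$
F(x,y)=\sum_{b>a}\ \sum_{\alpha\in\mathcal W_{a,b}}\operatorname{wt}(\alpha)\,x^{\alpha_b+1}y^{\bar\alpha_b+1},
$$
$$
g(y)=y^{a+1}+F(y,y)=\sum_{b\ge a}p^{\binom a2-\binom b2}W_{a,b}\,y^{b+1}.
$$

In $F(x/p,py)$ the weight of the last entry is cancelled. The sequences of length one contribute
$$
xy\,\frac{y^{a+1}-x^{a+1}}{y-x}.
$$
A sequence ending with $(\alpha_b,\bar\alpha_b)=(k,l)$, where $k+l=b-1$, can be extended by exactly the entries $0,\dots,l$. These extensions contribute its weight times
$$
xy\sum_{i=0}^lx^iy^{b-i}=xy\,\frac{y^{b+1}-x^{l+1}y^{k+1}}{y-x}.
$$
Summing and multiplying by $(y-x)/(xy)$ gives
$$
\Big(\frac1x-\frac1y\Big)F(x/p,py)+F(y,x)=g(y)-x^{a+1}.\tag{7}
$$
Replace $(x,y)$ by $(py,x/p)$ to obtain
$$
\Big(\frac1{py}-\frac px\Big)F(y,x)+F(x/p,py)=g(x/p)-(py)^{a+1}.\tag{8}
$$
These are identities of power series, since $xy$ divides $F$. Now put $\kappa=(1-q)/p$ and substitute
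$$
x=\frac{\kappa z}{1+z^2/p},\qquad y=\frac{\kappa z}{1+pz^2}.
$$
Then $\frac1x-\frac1y=z$ and $\frac1{py}-\frac px=\frac1z$. The left side of (7) is thus $z$ times the left side of (8), and so
$$
g(y)-z\,g(x/p)=x^{a+1}-z\,(py)^{a+1}.
$$
After division by $\kappa^{a+1}z$, this reads
$$
\mathsf S_p\Big(\sum_{b\ge a}\kappa^{b-a}p^{\binom a2-\binom b2}W_{a,b}\,z^b\Big)=\mathsf S_{1/p}(z^a).
$$
Finally, $\mathsf H^{-1}=\mathsf S_p^{-1}\mathsf S_{1/p}$ and
$$
\kappa^{b-a}p^{\binom a2-\binom b2}=(1-q)^{b-a}p^{\binom{a+1}2-\binom{b+1}2}.
$$
This proves the lemma for $f=z^a$. The general case follows by linearity and triangularity. ∎

### 6.3 Parts (i) and (ii)

Multiply (6) by $(1-q)^n$ and apply Lemma 6. Expanding in powers of $t$, we obtain
$$
\frac{\mathcal A}{1-t}=\sum_{m\ge0}t^m\,\mathsf H^{-m-1}1=(\mathsf H-t)^{-1}1.
$$
This is (3). Applying $\mathsf S_{1/p}(\mathsf H-t)=\mathsf S_p-t\mathsf S_{1/p}$ gives the functional equation. Its solution is unique because this operator is triangular with diagonal entries $1-t$.

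Next, expand the definitions of the two operators by the binomial series. In normalized coefficients, omitting terms with negative subscripts, the result is
$$
(\mathsf S_pf)_n=h_n-h_{n-1},\qquad\text{where}\quad h_n=\sum_j(-1)^j\binom{n-j}jq^{j(n+1-j)}f_{n-2j},\tag{9}
$$
and
$$
(\mathsf S_{1/p}f)_n=\sum_j(-1)^jq^{j(n-j)}\left[\binom{n-j}jf_{n-2j}-q^{n-j}\binom{n-1-j}jf_{n-1-2j}\right].\tag{10}
$$
The exponents come from the identities
$$
\binom{n+1}2-\binom{n-2j+1}2=2j(n-j)+j,\qquad \binom{n+1}2-\binom{n-2j}2=(2j+1)(n-j).
$$

In particular, if $f_n=\delta_{n,a}$, then (10) vanishes for $n<a$, and for $\ell\ge0$ it gives
$$
(\mathsf S_{1/p}f)_{a+\ell}=(-1)^{\lceil \ell/2\rceil}\binom{a+\lfloor \ell/2\rfloor}aq^{\lceil \ell/2\rceil(a+\lceil \ell/2\rceil)}.\tag{11}
$$
Substitute (9), (10) and the case $a=0$ of (11) into $(\mathsf S_p-t\mathsf S_{1/p})\mathcal A=(1-t)\mathsf S_{1/p}1$. This gives (ii).

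### 6.4 Formula (4)

The classical inversion formula for Chebyshev polynomials of the second kind states that
$$
P_n=\sum_{j\le n/2}(-1)^j\binom{n-j}jx^{n-2j}
\quad\text{satisfy}\quad
x^b=\sum_{j\le b/2}\left[\binom bj-\binom b{j-1}\right]P_{b-2j}.
$$
We have $j(n+1-j)=\frac14(n+1)^2-\frac14(n-2j+1)^2$. The map $(f_n)\mapsto(h_n)$ in (9) is therefore the Chebyshev transformation conjugated by a diagonal matrix. Its inverse is
$$
f_b=\sum_{j\le b/2}\left[\binom bj-\binom b{j-1}\right]q^{j(b+1-j)}h_{b-2j}.\tag{12}
$$

Apply this to the series with $f_b=(1-q)^{b-a}W_{a,b}$. By Lemma 6 and (9), the differences $h_n-h_{n-1}$ vanish for $n<a$ and equal the right side of (11) for $n=a+\ell$. Thus $h_n$ is the sum of the right side of (11) over $0\le\ell\le n-a$. Substituting this into (12) gives (4), and completes the proof of Theorem 3. ∎

## 7. Proof of Proposition 4

Suppose such a formula holds, with $h=\sum_k\eta_kx^k$. Setting $u=0$ gives $\beta_0=\eta_0=1$. Clearing the denominator gives, for $n\ge1$,
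$$
\hat A_n=\sum_{k<n}\gamma_{n,k}(t-1)^{n-1-k}\hat A_k,\qquad\gamma_{n,k}=\frac{\beta_n\eta_{n-k}}{\beta_k}.
$$
The form of $\gamma_{n,k}$ implies
$$
\gamma_{3,1}\gamma_{1,0}=\gamma_{3,2}\gamma_{2,0}.\tag{13}
$$

Direct enumeration gives
$$
\hat A_1=1,\qquad\hat A_2=1+tq,\qquad\hat A_3=(1+q)(1+tq+t^2q^2).
$$
Hence $\gamma_{1,0}=1$, $\gamma_{2,0}=q$ and $\gamma_{2,1}=1+q$. The first equality forces $\eta_1\ne0$. Therefore $\gamma_{2,1}\ne0$, and so $q\ne-1$.

Comparing the constant and linear terms of $\hat A_3$ in $t-1$ now gives $\gamma_{3,2}=1+q+q^2$ and $\gamma_{3,1}=2q^2+q^3$. Equation (13) becomes $q^2=q$, a contradiction. ∎
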